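\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\T}{\mathcal{T}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{Nonlinear Model Reduction to Spectral Submanifolds\\
under Forcing of Any Amplitude and Speed}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

We construct spectral submanifolds (SSMs) for dissipative systems under bounded, stationary forcing of any amplitude and speed, provided that the forcing has a nondegenerate random part, however small. The response may be chaotic. Suppose that its Lyapunov exponents satisfy $\lambda_1+\dots+\lambda_d<0$ and $\lambda_d>\lambda_{d+1}$. Then, with any prescribed probability below one, the steady-state response lies exactly on a $d$-dimensional graph tangent to the slow Oseledets subspace. For any $r<\lambda_{d+1}/\lambda_d$, this graph can be chosen to be of class $C^r$, to depend only on past forcing, and to attract at the rate $r|\lambda_d|$. The thresholds for the dimension and the rate are optimal. For sufficiently rich noise and a non-integer Lyapunov dimension $D<n-1$ in $\R^n$, the least dimension of a smooth reduced model is exactly $k=\lceil D\rceil$, and its critical smoothness is exactly $\lambda_{k+1}/\lambda_k$.

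\bigskip
\noindent\textbf{Existence theorems for spectral submanifolds of forced systems have required the forcing to be weak or slow. Strong, fast forcing can create a chaotic response that bears no resemblance to the unforced motion, so there is no unforced manifold to perturb from. We show that a small amount of noise makes such a perturbation argument unnecessary. Up to an arbitrarily small probability, the response lies on a smooth manifold whose dimension, smoothness and rate of attraction can be read off from the Lyapunov exponents. In particular, the Kaplan--Yorke dimension, rounded up, is the number of variables needed for a smooth and exact reduced model.}

\section{Introduction}

A spectral submanifold (SSM) is an invariant manifold tangent to a spectral subspace of a linearized system (Haller and Ponsioen \cite{HP}). When that subspace contains the slowest modes, the dynamics on the SSM give an exact reduced-order model. Existence follows from the work of Cabr\'e et al.\ \cite{CFL} near a fixed point, and from that of Haro and de la Llave \cite{HL} under small quasiperiodic forcing.

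Haller and Kaundinya \cite{HK} extended the theory to aperiodic forcing that is either weak or slow. Their SSMs are attached to a hyperbolic anchor trajectory that continues an equilibrium. Later work treats small random forcing (Xu et al.\ \cite{XKJH}), the computation of anchor trajectories (Kaundinya et al.\ \cite{GSS}), and partial differential equations (Buza and Haller \cite{BH}). These results are local or perturbative. Yet SSM reduction works numerically well beyond its proven range \cite{HK}, and it has been applied to chaotic attractors (Liu et al.\ \cite{LAH}). It is therefore natural to ask whether a smooth reduced model exists when the forcing is neither weak nor slow, and how many variables it needs.

Non-perturbative invariant manifold theory answers this question under uniform hypotheses. Inertial manifolds require a spectral gap that dominates the nonlinearity (Foias et al.\ \cite{FST}). Bonatti and Crovisier \cite{BC} place a partially hyperbolic set on a smooth center manifold when no two of its points lie on the same strong leaf. Chaotic responses need not satisfy either hypothesis. Nonuniform theory supplies slow manifolds along individual trajectories (Fontich et al.\ \cite{FLM}), but does not say that the manifold of one trajectory contains the others.

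Dimension theory suggests how many variables should suffice. Ledrappier and Young \cite{LY} proved that the sample measures of nondegenerate random diffeomorphisms have the Kaplan--Yorke dimension. A dimension bound, however, does not place a measure on a smooth manifold. It yields projections with H\"older inverses, using more than twice the dimension (Hunt and Kaloshin \cite{HuK}) or, for almost all points, just more than the dimension (Bara\'nski et al.\ \cite{BGS1,BGS2}). Numerical work indicates more structure: differences of nearby states align with the leading Lyapunov vectors (Yang and Radons \cite{YR}).

Here we prove that a smooth manifold exists already in the first integer dimension above the Kaplan--Yorke dimension, provided that the Lyapunov spectrum has a gap there. The gap may be arbitrarily small, and it is automatic for sufficiently rich noise. We assume no smallness, slowness or uniform hyperbolicity. In exchange, we require some noise in the forcing and discard a set of states of arbitrarily small probability. We also determine the optimal rate of attraction and the optimal smoothness. The latter is finite, so the primary SSM that \cite{HK} conjectured for weak forcing has no $C^\infty$ counterpart of minimal dimension in the chaotic regime.

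The main step is to show that typical states separate in backward time no faster than the slow exponents permit. It builds on the use of noise for transversality in \cite{LY}, and on arguments that exclude near-connections at almost all points of transversal solenoids (Hasselblatt and Schmeling \cite{HS}; Mohammadpour et al.\ \cite{MPR}). We then pass to a manifold by a Whitney extension, as in \cite{BC}, but perform the extension jointly in the state and in the forcing history.

\section{SSMs under forcing of arbitrary amplitude and speed}

\subsection{Set-up}

We study the system
\begin{equation}\label{sys}
\dot x=f_0(x)+f_1(x,t;\omega),\qquad x\in\R^n,\qquad f_0\in C^\infty,
\end{equation}
whose forcing is given, for $m\in\mathbb Z$ and $0\le t<1$, by
\[
f_1(x,m+t;\omega)=g_0(x,t;\alpha_m)+\sum_{i\in I}\xi_{m,i}\,g_i(x,t).
\]
The sequence $\alpha=(\alpha_m)$ is stationary and ergodic, with values in a compact metric space. It can describe periodic, quasiperiodic or chaotic forcing. The noise variables $\xi_{m,i}\in[-1,1]$ are independent of each other and of $\alpha$. Each has a bounded density that does not depend on $m$, and $I$ is finite or countable. For every ball $B$ and every $q$, we assume that the norms of the $g_i$, $i\in I$, in $L^1([0,1];C^q(B))$ are summable, and that $g_0$ depends continuously on $\alpha_m$ in that space. Discontinuities in time are allowed.

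Let $\Omega$ be the compact space of sequences $\omega=(\alpha_m,\xi_m)_{m\in\mathbb Z}$, with law $\PP$ and shift $\theta$. Let $\phi_m$ be the flow map from time $m$ to time $m+1$, and put
\[
\phi^T=\phi_{T-1}\circ\dots\circ\phi_0,\qquad \Theta(\omega,x)=(\theta\omega,\phi_0(x)).
\]
We assume that all $\phi_m$ map some compact set $U$ into itself. After cutting off the vector field far from the trajectories that start in $U$, the $\phi_m$ are diffeomorphisms equal to the identity outside a closed ball $\mathbb B$.

A \emph{steady state} is an ergodic, $\Theta$-invariant probability measure $\mu$ on $\Omega\times U$ with marginal $\PP$, under which the future noise $(\xi_m)_{m\ge0}$ is independent of $(x,\alpha,(\xi_m)_{m<0})$. Steady states always exist: they are the natural extensions of ergodic stationary measures of the Markov chain with state $(\alpha,x)$. We fix one of them.

The \emph{sample measure} $\mu_\omega$ is the conditional law of $x$ given $\omega$. It describes the long-term response to the forcing $\omega$, and it replaces the anchor trajectory of \cite{HK}. We write $\mu^\alpha$ for the conditional law of $x$ given only $\alpha$. Initial conditions drawn from $\mu^\alpha$, independently of the noise, will serve as transients.

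Let $\lambda_1\ge\dots\ge\lambda_n$ be the Lyapunov exponents of $\mu$. Put $\Sigma(d)=\lambda_1+\dots+\lambda_d$ and $\Sigma(0)=0$, and extend $\Sigma$ to $[0,n]$ by linear interpolation. The \emph{Lyapunov}, or \emph{Kaplan--Yorke}, \emph{dimension} is
\[
D=\max\{s\in[0,n]:\Sigma(s)\ge0\}.
\]
If $\lambda_d>\lambda_{d+1}$, the \emph{slow spectral subspace} $E=E_d(\omega,x)$ is the sum of the Oseledets subspaces of $\lambda_1,\dots,\lambda_d$.

We call a function of $\omega$ \emph{controllable} at $\omega^*$ if its partial derivatives in the variables $\xi_{m,i}$ span its target space there. We use two conditions on the noise.
\begin{itemize}
\item The noise is \emph{nondegenerate} if there are $T\ge1$ and $(\omega^*,x^*)\in\operatorname{supp}\mu$ such that
\begin{equation}\label{nd}
\bigl(\phi^T(x^*),\,D\phi^T(x^*)z\bigr)\in\R^{2n}
\end{equation}
is controllable at $\omega^*$ for every $z\ne0$.
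\item The noise is \emph{complete} if, for every $q$, there are $T\ge1$ and $(\omega^*,x^*)\in\operatorname{supp}\mu$ such that the Taylor polynomial of degree $q$ of $\phi^T$ at $x^*$ is controllable at $\omega^*$.
\end{itemize}
Complete noise is nondegenerate. Nondegeneracy concerns only one trajectory segment, and it can hold for a single scalar random force (Section \ref{ex2}).

\subsection{Existence of SSMs and their reduced dynamics}

For an $(n-d)$-dimensional subspace $V$, we write $x=(u,v)\in V^\perp\times V$ and $u=\Pi x$. For non-integer $r$, the symbol $C^r$ denotes the usual H\"older class.

\begin{thm}\label{t1}\textbf{\emph{[Existence of SSMs]}}
Assume that the noise is nondegenerate and that, for some $1\le d<n$,
\begin{equation}\label{hyp}
\lambda_1+\dots+\lambda_d<0,\qquad \lambda_d>\lambda_{d+1}.
\end{equation}
Then for almost every $V$, every non-integer $r\in(1,\lambda_{d+1}/\lambda_d)$ and every $\eta>0$, there are a constant $C_*$ and a Borel map $h\colon V^\perp\times\Omega\to V$ with the following properties.
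\begin{description}
\item[(i)] $\|h(\cdot;\omega)\|_{C^r}\le C_*$ for all $\omega$.
\item[(ii)] If the forcings defined by $\omega$ and $\omega'$ agree on the time interval $[-m,0]$, then
\[
\sup_u|h(u;\omega)-h(u;\omega')|\le C_*e^{-r|\lambda_d|m}.
\]
In particular, $h$ depends only on past forcing.
\item[(iii)] There is a set $\G$ with $\mu(\G)>1-\eta$ on which $v=h(u;\omega)$. For $(\omega,x)\in\G$, the tangent space of the graph of $h(\cdot;\omega)$ at $x$ is $E(\omega,x)$.
\end{description}
\end{thm}
\begin{proof}See Appendices \ref{sepsec}--\ref{gluesec}.\end{proof}

\begin{thm}\label{t2}\textbf{\emph{[Invariance, reduced dynamics and attraction]}}
In the setting of Theorem \ref{t1}, the following hold.
\begin{description}
\item[(i)] The images $W(E,t)$ of the graph of $h(\cdot;\omega)$ under the flow form an invariant $C^r$ manifold. With $\mu$-probability above $1-\eta$, it contains the trajectory of $x$ for all times and is tangent to $E$ along it. For almost every $\omega$, countably many such manifolds carry all of $\mu_\omega$.
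\item[(ii)] With $\mu$-probability at least $1-(M+1)\eta$, the $d$-dimensional model
\begin{equation}\label{rom}
u_0=\Pi x,\qquad x_m=\bigl(u_m,h(u_m;\theta^m\omega)\bigr),\qquad u_{m+1}=\Pi\phi_m(x_m)
\end{equation}
gives the exact solution of \eqref{sys} at the times $m=0,\dots,M$.
\item[(iii)] The measure $\mu^\alpha$ is absolutely continuous for almost every $\alpha$. Draw $x(0)$ from $\mu^\alpha$, independently of the noise. Then, for each $m\ge0$,
\[
|v(m)-h(u(m);\theta^m\omega)|\le C_*e^{-r|\lambda_d|m}
\]
with probability above $1-\eta$. Almost surely, this inequality holds on a set of times $m$ of lower density above $1-\eta$.
\end{description}
\end{thm}
\begin{proof}See Appendix \ref{t2sec}.\end{proof}

Since $\eta$ is arbitrary, the model \eqref{rom} can be made exact over any prescribed horizon with any prescribed probability below one.

\begin{rem}\textbf{[The exceptional set]}
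The constant $C_*$ depends on $\eta$, and we make no claim for $\eta=0$. Indeed, an attractor of dimension below two, such as a thin solenoid, need not be homeomorphic to any planar set. We also do not claim that $W(E,m)$, which may fold as $m$ grows, coincides with the uniformly smooth graph of $h(\cdot;\theta^m\omega)$. Both contain, and are tangent at, the states whose trajectories lie in $\G$ at the times $0$ and $m$.
\end{rem}

\begin{rem}\textbf{[Taylor coefficients]}
At points of $\G$, the Taylor coefficients of $h$ up to order $\lfloor r\rfloor$ are obtained from the linear recursion \eqref{rec}, summed over the past. This recursion is the counterpart of the formulas of \cite{HK}. No nonresonance condition is needed at these orders.
\end{rem}

\section{Optimality of the SSMs}

\subsection{Dimension, attraction rate and uniqueness}

\begin{thm}\label{t3}\textbf{\emph{[Optimal dimension and rate]}}
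Assume that the noise is nondegenerate, and let $1\le d<n$. The following hold for almost every $\omega$.
\begin{description}
\item[(i)] If $\lambda_1+\dots+\lambda_d>0$, then $\mu_\omega$ vanishes on every set of Hausdorff dimension at most $d$.
\item[(ii)] Let $\lambda_{d+1}<0$ and $\gamma>|\lambda_{d+1}|$. Let $S_m$ be any sequence of $d$-dimensional graphs with bounded Lipschitz constants. Then for $\mu^\alpha$-almost every $x(0)$, we have $\dist(x(m),S_m)>e^{-\gamma m}$ for all large $m$.
\item[(iii)] In the setting of Theorem \ref{t1}, assume also that $\Sigma(d-1)>0$, and let $1\le j<r$ be an integer. Then every $d$-dimensional $C^j$ manifold has the same $j$-jet as the graph of $h(\cdot;\omega)$ at $\mu_\omega$-almost every common point.
\end{description}
\end{thm}
\begin{proof}See Appendices \ref{dimsec} and \ref{ratesec}.\end{proof}

Statement (i) is a form of the lower bound in the dimension formula of \cite{LY}. We include a proof because our hypotheses differ. By statement (iii), any smooth fit of minimal dimension to the steady-state response is tangent to $E$ almost everywhere on that response.

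\subsection{Smoothness}

\begin{thm}\label{t4}\textbf{\emph{[Exact dimension and smoothness under complete noise]}}
Assume that the noise is complete.
\begin{description}
\item[(i)] The Lyapunov exponents are distinct. Hence Theorems \ref{t1} and \ref{t2} apply to every integer $d$ with $D<d<n$.
\item[(ii)] Suppose that $D<n-1$ is not an integer, and put
\[
k=\lceil D\rceil,\qquad r^*=\lambda_{k+1}/\lambda_k .
\]
For almost every $\omega$, the measure $\mu_\omega$ is carried by countably many $k$-dimensional $C^r$ manifolds whenever $1<r<r^*$. It vanishes on every $k$-dimensional $C^r$ manifold with $r>r^*$, and on every $C^1$ manifold of dimension below $k$.
\end{description}
\end{thm}
\begin{proof}See Appendices \ref{simplesec} and \ref{smoothsec}.\end{proof}

Statement (i) is a standard application of Ledrappier's invariance principle \cite{L86}. A non-integer $D$ forces $\lambda_1>0$, so statement (ii) concerns chaotic responses. A related limit on smoothness is known for self-affine curves (Bandt and Kravchenko \cite{BK}). We do not decide the endpoint case $r=r^*$.

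\section{Examples}

\subsection{Example 1: Any dissipative system with small added noise}

Take any $f_0$ and $g_0$ whose noise-free flow maps send $U$ into its interior. For each $q$ and each monomial vector field $G_i$ of degree at most $q$, add the noise field $g_i=c_i\mathbf 1_{[0,\Delta_q]}(t)G_i(x)$. Choose the $c_i>0$ small enough that the summability assumption holds and $U$ is still mapped into itself. By variation of constants,
\[
\partial_{\xi_{0,i}}\phi_0=c_i\Delta_q\bigl(D\phi_0\,G_i+o(1)\bigr)\quad\text{in }C^q\text{ near }U,\text{ as }\Delta_q\to0,
\]
uniformly in $\omega$. Since $D\phi_0$ is invertible, the $q$-jets of the fields $D\phi_0\,G_i$ span all $q$-jets. Thus the noise is complete if each $\Delta_q$ is small enough. All four theorems therefore apply after an arbitrarily small random perturbation, whatever the amplitude and speed of $g_0$. For nondegeneracy, the finitely many fields with $q=1$ suffice.

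As a special case, take a periodically forced planar flow with an area-contracting Plykin attractor, and add a third, faster decaying variable. Small noise preserves the cone and area estimates, so $1<D<2$. By Theorem \ref{t4}, the response lies on surfaces of critical smoothness $\lambda_3/\lambda_2$.

\subsection{Example 2: A structure driven by one random force}\label{ex2}

Let $\dot x=f_0(x)+b\,\xi_m$ for $m\le t<m+1$, with $\xi_m$ uniform on $[-1,1]$. Suppose that, under some constant input $\xi^*\in[-1,1]$, an equilibrium $x^*$ attracts all of $U$. The support of the law of $x$ is closed and invariant under every admissible input, so it contains $x^*$. We may therefore test \eqref{nd} along this equilibrium.

Let $A=Df_0(x^*)$ have non-real eigenvalues $\nu_j$, with dual right and left eigenvectors $e_j$ and $\hat e_j$. Assume that the numbers $1$, $e^{\nu_j}$ and $e^{\nu_i-\nu_j}$, $i\ne j$, are pairwise distinct. We claim that the noise is nondegenerate if
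\begin{equation}\label{test}
\hat e_jb\ne0,\qquad \hat e_i\,D^2f_0(x^*)\bigl[(\nu_i-\nu_j-A)^{-1}b,\,e_j\bigr]\ne0\qquad\text{for all }i\ne j.
\end{equation}
To see this, write the variations of $\phi^t(x^*)$ and $D\phi^t(x^*)$ as $y$ and $Xe^{At}$. They solve the linear control system
\[
\dot y=Ay+b\,\delta\xi,\qquad \dot X=AX-XA+D^2f_0(x^*)[y,\cdot\,].
\]
The eigenvalues $e^{\nu_j}$ and $e^{\nu_i-\nu_j}$ of its time-one map are simple. By \eqref{test}, their left eigenvectors do not annihilate the input vector. After $T=n+n^2$ steps, the complexified reachable space therefore contains the corresponding right eigenvectors, which have the forms $(e_j,*)$ and $(0,e_i\hat e_j)$. For real $z\ne0$, at least two of the numbers $\hat e_je^{AT}z$ are nonzero, because they come in conjugate pairs. Hence the vectors $e_i\hat e_je^{AT}z$, $i\ne j$, span $\mathbb C^n$, which proves the claim.

Consider, for instance, two modes coupled through a cubic spring:
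\begin{align*}
\ddot q_1+0.2\dot q_1+1.01q_1+(q_1+q_2)^3&=F\xi_m,\\
\ddot q_2+0.6\dot q_2+9.09q_2+(q_1+q_2)^3&=F\xi_m .
\end{align*}
A large sublevel set of the energy plus a small multiple of $q\cdot\dot q$ serves as $U$. The potential is strictly convex, so each constant input has a globally attracting equilibrium.

At $\xi^*=0$, the eigenvalues are $-0.1\pm i$ and $-0.3\pm3i$. Their differences are $\pm2i$, $\pm6i$, $\pm0.2\pm2i$ and $\pm0.2\pm4i$, so the distinctness assumption holds. The transfer function from the force to $q_1+q_2$ vanishes only at $-0.2\pm i\sqrt{5.01}$, and both modes couple to the force and to the spring. These properties persist for small $\xi^*\ne0$, where also $q_1^*+q_2^*\ne0$. Together they give \eqref{test}. The noise hypothesis of Theorems \ref{t1}--\ref{t3} thus holds for every amplitude $F\ne0$ and every steady state.

\section{Conclusions}

Under nondegenerate noise, a slow spectral subspace is tangent to a smooth manifold carrying almost all of the response if it contracts volume on average, and no such manifold exists if it expands volume. This criterion involves only Lyapunov exponents and does not restrict the amplitude or speed of the forcing. The same exponents give the optimal rate of attraction and, under complete noise, the critical smoothness in the minimal dimension.

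Our proofs use noise and finite dimensionality, so they do not cover purely deterministic forcing or partial differential equations. They also give no rate for the growth of $C_*$ as $\eta\to0$. Such a rate would require quantitative control of finite-time Lyapunov exponents.

\appendix
\numberwithin{equation}{section}

\section{Preliminary estimates}

For $w=(\omega,x)$, we write $x_m$ for the orbit of $x$. We write $y_m$ for a second orbit under the same forcing, and $z_m=y_m-x_m$. Let $e^\Lambda$ be a Lipschitz constant for all $\phi_m^{\pm1}$. Two parameters recur: a small $\epsilon>0$ and, chosen after it, a large $K$. Constants $C$ do not depend on them. The symbol $\lesssim$ allows a factor that is independent of the running time indices and radii. Conditions that quantify over orbits define analytic or coanalytic sets, which are measurable for the completed measures.

\subsection{Smoothing by the noise}

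\begin{lem}\label{win}
Let $p=1$ if the noise is nondegenerate, or let $p\ge1$ be arbitrary if it is complete. There are $T\ge1$, $\rho_*\in(0,1)$ and an open set $\mathcal O$ with $\mu(\mathcal O)>0$, defined by conditions on $x$ and the entries $0,\dots,T-1$ of $\omega$, with the following property. Fix $\alpha$ and points $y^0,\dots,y^p$ whose mutual distances lie in $[\sigma,\rho_*]$. Then the law of $(\phi^Ty^0,\dots,\phi^Ty^p)$, restricted to the event $(\omega,y^0)\in\mathcal O$, has density at most $C\sigma^{-np(p+1)}$.
\end{lem}
\begin{proof}
Let $\Psi$ be a $C^1$ map on a ball. Suppose that $D\Psi$ stays within $c/2$ of a fixed linear surjection whose least singular value is at least $c$. On each slice orthogonal to the kernel of that surjection, $\Psi$ multiplies distances by at least $c/2$. Hence $\Psi$ maps bounded densities to bounded densities, with a uniform bound. We apply this fact to finitely many noise variables near their values in $\omega^*$, conditioning on all the others.

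For $p=1$, compactness of the unit sphere shows that one finite set of variables controls \eqref{nd} uniformly in $|z|=1$. Take
\[
\Psi=\bigl(\phi^Ty^0,\ (\phi^Ty^1-\phi^Ty^0)/|y^1-y^0|\bigr).
\]
If $\rho_*$ and the neighborhood $\mathcal O$ of $(\omega^*,x^*)$ are small, then $D\Psi$ is uniformly close to the derivative of \eqref{nd} at $\omega^*$, with $z=(y^1-y^0)/|y^1-y^0|$. Undoing the rescaling costs a factor $\sigma^{-n}$.

For complete noise, use controllability of degree $p$. Let $\Psi$ be the Kergin interpolation polynomial of $\phi^T$, given by the formula \cite{MM}
\[
\Psi(y)=\sum_{j=0}^p\int D^j\phi^T(t_0y^0+\dots+t_jy^j)[y-y^0,\dots,y-y^{j-1}]\,dt_1\cdots dt_j,
\]
with integration over $t_i\ge0$, $t_0+\dots+t_j=1$. It has degree at most $p$ and agrees with $\phi^T$ at each $y^j$. As all $y^j\to x^*$, it tends to the Taylor polynomial, and so do its derivatives in the noise. Its coefficients therefore have a bounded density with bounded support. Evaluation at $y^0,\dots,y^p$ is a linear map of these coefficients onto $\R^{n(p+1)}$. Products of $p$ affine functions give it a right inverse of norm at most $C\sigma^{-p}$, and the bound follows.
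\end{proof}

We say that a \emph{window} starts at time $-i$ if $\Theta^{-i}w\in\mathcal O$. The lemma will be used as follows. Condition on $\alpha$, on the noise outside $[-i,T-i)$, and on points $y^0=x_{-i},y^1,\dots,y^p$ as in the lemma. Suppose that the noise in $[-i,T-i)$ is independent of these data. Let $Z(x')\subset\R^{np}$ be determined by the data and by $x'=x_{T-i}\in\mathbb B$. Then
\begin{equation}\label{use}
\operatorname{Prob}\bigl(\text{window at }-i,\ (y^j_{T-i}-x')_{j=1}^p\in Z(x')\bigr)\le C\sigma^{-np(p+1)}\sup_{x'}\vol Z(x'),
\end{equation}
where $y^j_{T-i}$ is the image of $y^j$ at the end of the window.

Almost surely, some window lies in the past. The position at its end has an absolutely continuous conditional law, and the later maps are diffeomorphisms. Hence $\mu^\alpha$ is absolutely continuous.

\subsection{Regular orbit segments}

We use the Oseledets--Pesin reduction theorem \cite[Theorem S.2.10]{KH}. It provides measurable matrices $L(w)$ such that $\log\|L(\Theta^mw)^{\pm1}\|=o(|m|)$ almost surely. They map the Oseledets subspaces onto coordinate blocks, and $L(\Theta w)D\phi_0(x)L(w)^{-1}$ is \emph{$\epsilon$-diagonal}. By this we mean that it is block diagonal, and that the block of each exponent $\lambda$ has singular values in $[e^{\lambda-\epsilon},e^{\lambda+\epsilon}]$.

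Put $K_i=Ke^{\epsilon i}$ and $\rho_i=K_i^{-5}$, with $K$ so large that $2\rho_0\le\rho_*$. The orbit segment on $[-j,0]$ is \emph{$K$-regular} if there exist matrices $L_{-j},\dots,L_0$ such that $\|L_{-i}^{\pm1}\|\le K_i$ and each
\[
A_{-i}=L_{1-i}D\phi_{-i}(x_{-i})L_{-i}^{-1}
\]
is $\epsilon$-diagonal. Since only existence is required, this is a closed condition on $x_{-j}$ and $\phi_{-j},\dots,\phi_{-1}$ alone. This is what allows us to combine it with \eqref{use}.

We call $w$ \emph{$K$-good} if all its segments $[-j,0]$ are $K$-regular and, for every $j\ge K$, a window starts at some time $-i$ with
\begin{equation}\label{pos}
(1-\epsilon)j+T\le i<j .
\end{equation}
If two values of $p$ are in use, we require this for both. By the ergodic theorem, almost every $w$ is $K$-good for all large $K$. The \emph{tube} of length $j$ is
\[
\T_j(w)=\{y:|z_{-i}|<\rho_i\text{ for }0\le i\le j\}.
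\]
The \emph{doubled tube} is defined in the same way with $2\rho_i$.

In the coordinates $\zeta_{-i}=L_{-i}z_{-i}$, the dynamics are given by maps $F_{-i}$ with $F_{-i}(0)=0$, $DF_{-i}(0)=A_{-i}$ and $\|D^2F_{-i}\|\le CK_i^3$. Cut off their nonlinear parts between the radii $2K_i^{-4}$ and $4K_i^{-4}$. Orbits in the doubled tube are unaffected, and the nonlinear parts now have global Lipschitz constants at most $C/K$.

Call $q$ a \emph{gap index} if $\lambda_q>\lambda_{q+1}$ or $q\in\{0,n\}$. Split $\zeta=(\zeta',\zeta'')\in\R^q\times\R^{n-q}$. Let $\Delta$ and $\Delta_+$ be consecutive differences of two orbits of the cut-off maps. If $4\epsilon$ is smaller than every nonzero gap between exponents and $K$ is large, then
\begin{align}
|\Delta''|\le|\Delta'|&\ \Longrightarrow\ |\Delta_+''|\le|\Delta_+'|\ \text{ and }\ |\Delta_+'|\ge e^{\lambda_q-2\epsilon}|\Delta'|,\label{c1}\\
|\Delta''|\ge|\Delta'|&\ \Longrightarrow\ |\Delta_+''|\le e^{\lambda_{q+1}+2\epsilon}|\Delta''|.\label{c2}
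\end{align}

\begin{lem}\label{vol}
Let the segment on $[-j,0]$ be $K$-regular, let $B$ be any ball of radius $\delta$, and let $Z=\{z_{-j}:y\in\T_j\cap B\}$.
\begin{description}
\item[(a)] For every $s\in[0,n]$, we have $\vol Z\le K_j^C\delta^se^{-j\Sigma(s)}$.
\item[(b)] If $\lambda_d>\lambda_{d+1}$ and $\delta e^{-j\lambda_d}\le\varrho\le1$, then the $\varrho$-neighborhood of $Z$ has volume at most $K_j^C\varrho^d$.
\end{description}
\end{lem}
\begin{proof}
(a) First let $s=q$ be a gap index, and fix $\zeta''_{-j}$. By \eqref{c1}, the successive images of this slice are graphs of slope at most one. The map $\zeta'_{-j}\mapsto\zeta'_0$ is therefore injective, with Jacobian at least $e^{j(\Sigma(q)-2n\epsilon)}$. It sends the slice of $L_{-j}Z$ into a ball of radius $K\delta$. Integrating over $|\zeta''_{-j}|\le1$ and undoing $L_{-j}$ gives the bound. Between consecutive gap indices, $\Sigma$ is affine, so the remaining cases follow by taking geometric means.

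(b) By \eqref{c1} with $q=d$, the difference of any two points of $L_{-j}Z$ satisfies $|\Delta'|\le|\Delta''|+2Ke^{2\epsilon j}\varrho$. Hence each slice $\zeta''=\mathrm{const}$ of the image of the neighborhood under $L_{-j}$ has diameter at most $CK_j^2\varrho$. Integrate over $|\zeta''|\le2K_j$ and undo $L_{-j}$.
\end{proof}

\subsection{Coverings determined by a finite past}

The next lemma is a finite-time form of the covering argument of Douady and Oesterl\'e \cite{DO} and Ledrappier \cite{L81}.

\begin{lem}\label{cov}
Let $\beta>0$ and $\kappa>\sum_i\max(\lambda_i+\beta,0)$. There are compact sets $Y_l(\omega)\subset\mathbb B$, determined by $\phi_{-l},\dots,\phi_{-1}$, with the following properties.
\begin{description}
\item[(a)] $Y_l(\omega)$ is a union of $\lesssim e^{\kappa l}$ cells. The preimage of each cell at time $-i$ has diameter $\lesssim e^{-\beta(l-i)}$ for $0\le i\le l$. These bounds are uniform in $\omega$.
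\item[(b)] Let $\tau>0$. For almost every $w$ and all large $l$, we have $x\in Y_l(\omega)$, $x_l\in Y_l(\theta^l\omega)$, and
\begin{equation}\label{thin}
x_{-i}\in Y_{\lfloor\tau l\rfloor}(\theta^{-i}\omega)\qquad\text{for }0\le i\le l .
\end{equation}
\end{description}
\end{lem}
\begin{proof}
Let $s_1,\dots,s_n$ be the singular values of $D\phi^J(x)$, and put
\[
\mathcal N(w)=C_n\prod_i\max(1,e^{\beta J}s_i),
\]
where $C_n$ is a large dimensional constant. The function $J^{-1}\log\mathcal N$ is bounded uniformly in $J$ and tends almost surely to $\sum_i\max(\lambda_i+\beta,0)$. Fix $J$ with $\int\log\mathcal N\,d\mu<\kappa J$, and define
\[
Y_l(\omega)=\Bigl\{x\in\mathbb B:\sum_{i=J}^l\log\mathcal N(\Theta^{-i}(\omega,x))\le\kappa Jl\Bigr\}.
\]
Statement (b) follows from the ergodic theorem. For \eqref{thin}, take differences of Birkhoff sums.

By Taylor's formula, there is $\varrho_0>0$ such that $\phi^J$ maps any ball of radius $\varrho\le\varrho_0$ containing $x$ into at most $\mathcal N(\omega,x)$ balls of radius $e^{-\beta J}\varrho$. A minimal such cover obeys this bound for all $x$ in the ball at once.

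For each residue class of times modulo $J$, cover $\mathbb B$ by balls of radius $\varrho_0$ at the first time of that class in $[-l,0]$. Iterating minimal covers gives a forest. Each $x\in Y_l$ has a class whose part of the sum is at most $\kappa l$. In that forest, the orbit of $x$ follows a branch along which the product of the branching numbers is at most $e^{\kappa l}$. A uniform random descent selects each such branch with probability $\gtrsim e^{-\kappa l}$, so there are $\lesssim e^{\kappa l}$ of them. These branches define the cells. Times between multiples of $J$ cost only a constant factor in the diameters.
\end{proof}

\section{Proofs of Theorems \ref{t1} and \ref{t2}}

Assume \eqref{hyp} and put $\beta=-\lambda_d>0$. Since $\sum_i\max(\lambda_i+\beta,0)=\Sigma(d)+d\beta$, we can apply Lemma \ref{cov} with some $\kappa<d\beta$. For $\tau>0$, put
\[
\delta_l=e^{-\beta(1+\tau)l},\qquad M_l=l+\lfloor\tau l\rfloor .
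\]
We call $w$ \emph{$l$-thin} if \eqref{thin} holds. This condition involves only $x$ and the last $M_l$ maps, $\phi_{-M_l},\dots,\phi_{-1}$.

\subsection{Backward separation of nearby states}\label{sepsec}

Arbitrary nearby points can separate in backward time at the rate $|\lambda_n|$. The following lemma shows that typical points do not separate much faster than $|\lambda_d|$.

\begin{lem}\label{sep}
Fix $\tau>0$, let $\epsilon$ be small and let $K$ be large. For almost every $K$-good $w$ and all large $l$, every $y$ such that $(\omega,y)$ is $l$-thin and $|y-x|\le\delta_l$ belongs to $\T_l(w)$.
\end{lem}
\begin{proof}
Suppose that $y$ violates the claim, and let $j\le l$ be the least index with $|z_{-j}|\ge\rho_j$. Since $|z_{-j}|\le e^{\Lambda j}\delta_l$, we have $j\ge K$ for large $l$. Take a window at a time $-i$ satisfying \eqref{pos}. Then
\[
\sigma:=e^{-\Lambda\epsilon l}\rho_l\le|z_{-i}|\le\rho_*/2 .
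\]
Moreover, $z_{T-i}$ lies in the set $Z$ of Lemma \ref{vol} for the segment $[T-i,0]$ and the ball of radius $\delta_l$ about $x$. We set $Z=\emptyset$ when this segment is not $K$-regular. Thus $Z$ is determined by $x_{T-i}$ and the later maps.

Fix $i$, and condition on $\alpha$, on $x_{-i}$, and on the noise outside the window. This fixes the set $Y_{\lfloor\tau l\rfloor}(\theta^{-i}\omega)$, which contains $y_{-i}$. Cover it by $\lesssim e^{\kappa\tau l}$ balls of radius $\varrho=e^{-\beta\tau l}$. For small $\epsilon$ and large $l$, we have $\varrho\le\sigma/2$.

The center $c$ of the ball containing $y_{-i}$ then satisfies $\sigma/2\le|c-x_{-i}|\le\rho_*$. At the end of the window, its image lies within $e^{\Lambda T}\varrho$ of $x_{T-i}+Z$. Since $\delta_le^{\beta l}=\varrho$, Lemma \ref{vol}(b) applies. By \eqref{use}, each center has probability $\lesssim e^{C\epsilon l}\varrho^d$ of behaving in this way.

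Summing over the centers and over $i\le l$, the probability of a violation at level $l$ is
\[
\lesssim l\,e^{-(d\beta-\kappa)\tau l+C\epsilon l}.
\]
This is summable for small $\epsilon$, and the Borel--Cantelli lemma completes the proof.
\end{proof}

\subsection{Invariance equation and local polynomials}

Let $N=\lfloor r\rfloor$. Choose $\tau>0$ so that
\begin{equation}\label{tau}
r\beta(1+\tau)<\min\bigl(|\lambda_{d+1}|,(N+1)\beta\bigr).
\end{equation}
By Fubini's theorem, almost every $V$ is transverse to $E(w)$ for almost every $w$. We consider only such $V$.

\begin{lem}\label{flat}
Let $\epsilon$ be small. For almost every $w$, there is a polynomial $H_w\colon V^\perp\to V$ of degree at most $N$, measurable in $w$, whose graph is tangent to $E(w)$ at $x$. For all large $K$, and then for all large $l$, it has the following properties.
\begin{description}
\item[(a)] If $y=(\hat u,\hat v)$ lies in the doubled tube of length $l$ and $|y-x|\le2\delta_l$, then $|\hat v-H_w(\hat u)|\le\delta_l^r$.
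\item[(b)] Every point of the graph of $H_w$ within $\delta_l$ of $x$ lies within $\delta_l^r$ of a point of $\T_l(w)$.
\end{description}
\end{lem}
\begin{proof}
Use the matrices $L_{-i}=L(\Theta^{-i}w)$ and the splitting with $q=d$. Call a sequence \emph{tempered} if it is bounded by $e^{o(i)}$. Before the cutoff, the derivatives of $F_{-i}$ of each order are tempered.

We seek polynomials $P_{-i}$, with terms of degrees $2,\dots,N$, such that $R_{-i}(\zeta)=\zeta''-P_{-i}(\zeta')$ satisfies
\[
R_{1-i}\circ F_{-i}\bigl(\zeta',P_{-i}(\zeta')\bigr)=O(|\zeta'|^{N+1}).
\]
Write $A_{-i}=\operatorname{diag}(A'_{-i},A''_{-i})$. At degree $j$, this invariance equation reads
\begin{equation}\label{rec}
P^{(j)}_{1-i}=A''_{-i}\,P^{(j)}_{-i}\circ(A'_{-i})^{-1}+Q^{(j)}_{-i},
\end{equation}
where $Q^{(j)}_{-i}$ is polynomial in the coefficients of lower degree, in the derivatives of $F_{-i}$ at zero, and in $(A'_{-i})^{-1}$. The linear operator in \eqref{rec} has norm at most $e^{\lambda_{d+1}+j\beta+(j+1)\epsilon}<1$. Summing the recursion from the infinite past therefore gives a tempered solution, by induction on $j$.

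For large $K$, all the tempered bounds involved are at most $K_i$. The $\zeta''$-derivative of $R_{1-i}\circ F_{-i}$ at the origin is $A''_{-i}$. Hence, for $|\zeta|\le2K_i^{-4}$,
\begin{equation}\label{rem}
|R_{1-i}(F_{-i}\zeta)|\le e^{\lambda_{d+1}+2\epsilon}|R_{-i}(\zeta)|+K_i|\zeta'|^{N+1}.
\end{equation}

Consider an orbit in the doubled tube of length $l$ with $|\zeta_0'|\lesssim\delta_l$. If $|\zeta''_{-i}|\le|\zeta'_{-i}|$, then \eqref{c1} gives $|\zeta'_{-i}|\lesssim e^{(\beta+2\epsilon)i}\delta_l$. Otherwise, \eqref{c1} shows that $|\zeta''|>|\zeta'|$ at all earlier times as well, and \eqref{c2} gives $|\zeta'_{-i}|\le e^{(\lambda_{d+1}+2\epsilon)(l-i)}$. In both cases, $|\zeta'_{-i}|\lesssim e^{2\epsilon l}e^{-\beta(l-i)}$. Iterating \eqref{rem} and using \eqref{tau}, we obtain
\begin{equation}\label{R0}
|R_0(\zeta_0)|\lesssim e^{C\epsilon l}\max\bigl(e^{\lambda_{d+1}l},e^{-(N+1)\beta l}\bigr)=o(\delta_l^r).
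\end{equation}
Near $x$, the surface $R_0=0$ is a smooth graph over $V^\perp$, tangent to $E(w)$. Let $H_w$ be its Taylor polynomial of degree $N$. Since $\delta_l^{N+1}=o(\delta_l^r)$, estimate \eqref{R0} proves (a).

For (b), consider the orbits of the cut-off maps with $\zeta''_{-l}=0$. By \eqref{c1}, the map $\zeta'_{-l}\mapsto\zeta'_0$ is a bi-Lipschitz embedding of $\R^d$ into itself, so it is onto. Prescribe any $\zeta_0'$ with $|\zeta_0'|\lesssim\delta_l$. The corresponding orbit satisfies $|\zeta_{-i}|\lesssim e^{(\beta+2\epsilon)i}\delta_l$. If $8\epsilon<\beta\tau$ and $l$ is large, this is less than $K_i^{-6}$ for all $i\le l$. The orbit is then a true orbit in $\T_l(w)$, and \eqref{R0} applies to it. This proves (b).
\end{proof}

\subsection{Construction of the graph}\label{gluesec}

\emph{Step 1: injectivity of the projection.} This step follows \cite{BGS1}. The set $Y^j(\omega)=\bigcap_{l\ge j}Y_l(\omega)$ has upper box dimension at most $\kappa/\beta<d$. A random subspace $V$ of codimension $d$ meets a ball of radius $\varrho$ at distance $\sigma$ from the origin with probability at most $C(\varrho/\sigma)^d$. Covering $Y^j(\omega)$ and using Fubini's theorem, we find that for almost every $V$ and almost every $w$,
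\begin{equation}\label{inj}
(x+V)\cap Y^j(\omega)\subset\{x\}\qquad\text{for all }j.
\end{equation}
Fix such a $V$. This choice does not depend on $r$ or $\eta$.

By Lemmas \ref{cov}--\ref{flat} and Lusin's theorem, there are $K$, $l_0$ and a compact set $\G$ with $\mu(\G)>1-\eta$ such that:
\begin{itemize}
\item $H_w$ is continuous on $\G$;
\item every $w\in\G$ satisfies \eqref{inj} and $x\in Y^{l_0}(\omega)$;
\item for $l\ge l_0$, every $w\in\G$ is $l$-thin and satisfies the conclusions of Lemmas \ref{sep} and \ref{flat}.
\end{itemize}
Increase $l_0$ so that $\delta_l\le1/4$ and $2\delta_l^r\le\delta_{l+1}$ for $l\ge l_0$. Let $C_0$ bound the Lipschitz constants of the $H_w$, $w\in\G$, on the unit neighborhood of $\Pi\mathbb B$. Put $c_0=1/(2+2C_0)$.

\smallskip
\emph{Step 2: compatibility of the polynomials.} Write $\omega\sim_l\omega'$ if the last $M_l$ maps of $\omega$ and $\omega'$ agree. We claim that there is $l_1\ge l_0$ with the following property. If $l\ge l_1$ and $w,w'\in\G$ satisfy $\omega\sim_l\omega'$ and $|u-u'|\le c_0\delta_l$, then
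\begin{equation}\label{whit}
|D^j(H_w-H_{w'})(\hat u)|\lesssim\delta_l^{r-j}\qquad\text{for }|\hat u-u'|\le c_0\delta_l,\quad 0\le j\le N+1,
\end{equation}
uniformly in $w$ and $w'$.

First, $|x-x'|\le\delta_{l_0}$ if $l_1$ is large. Otherwise, compactness would give two points of $\G$ with the same past maps and the same $u$, but with $x\ne x'$. This contradicts \eqref{inj}.

Next, suppose that $|x-x'|\le\delta_j$ for some $l_0\le j<l$. The point $(\omega,x')$ is $j$-thin because $\omega\sim_j\omega'$. Lemma \ref{sep} gives $x'\in\T_j(w)$, and Lemma \ref{flat}(a) then gives
\[
|x-x'|\le(1+C_0)|u-u'|+\delta_j^r\le\delta_{j+1}.
\]
By induction, $|x-x'|\le\delta_l$, and hence $x'\in\T_l(w)$.

Now let $|\hat u-u'|\le c_0\delta_l$. By Lemma \ref{flat}(b), the point $(\hat u,H_{w'}(\hat u))$ is within $\delta_l^r$ of some $y\in\T_l(w')$. This $y$ lies in the doubled tube of $w$ and satisfies $|y-x|\le2\delta_l$. Lemma \ref{flat}(a) therefore gives \eqref{whit} for $j=0$. The other cases follow from the equivalence of norms on polynomials of degree at most $N$.

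\smallskip
\emph{Step 3: gluing.} For each $l\ge l_1$, rescale a fixed smooth, lattice-periodic partition of unity on $V^\perp$. This gives functions $\chi_Q$ supported in closed cubes $Q$ of diameter $\ell_l=c_1\delta_l$. Choose $a$, and then $c_1$, so that
\[
(a+1)\ell_l\le a\ell_{l-1},\qquad (2a+2)\ell_l\le c_0\delta_l .
\]
A cube $Q$ of level $l$ is \emph{occupied} for $\omega$ if some $w'\in\G$ satisfies $\omega'\sim_l\omega$ and $\dist(u',Q)\le a\ell_l$. For each occupied cube, select such a $w'$ and put $H_Q=H_{w'}$. A continuous surjection between compact metric spaces has a Borel section. We can therefore make the selection a Borel function of the last $M_l$ maps of $\omega$ alone.

Define $h_{l_1-1}=0$ and
\[
h_l=h_{l-1}+\sum_{Q\text{ occupied, of level }l}\chi_Q\,(H_Q-h_{l-1}).
\]
For $l>l_1$, every cube $Q'$ of level $l-1$ that meets an occupied cube of level $l$ is itself occupied, by the choice of $a$. Therefore
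\[
h_l-h_{l-1}=\sum_{Q,Q'}\chi_Q\chi_{Q'}(H_Q-H_{Q'}),
\]
where the sum runs over intersecting occupied cubes of levels $l$ and $l-1$. Applying \eqref{whit} at level $l-1$ gives
\[
\|D^j(h_l-h_{l-1})\|_\infty\lesssim\delta_l^{r-j},\qquad 0\le j\le N+1,
\]
uniformly in $\omega$. The $\delta_l$ decay geometrically and $N<r<N+1$. Thus $h=\lim h_l$ exists in $C^N$. Splitting the series for $D^Nh(u)-D^Nh(u')$ at $\delta_l\approx|u-u'|$ gives a uniform $C^r$ bound. This proves statement (i) of Theorem \ref{t1}.

The function $h_l$ depends only on the last $M_l\le(1+\tau)l$ maps, and $\|h-h_l\|_\infty\lesssim\delta_l^r$. Taking $l=\lfloor m/(1+\tau)\rfloor$ proves (ii).

Finally, let $w\in\G$. All cubes containing $u$ are occupied, so $h_l-H_w=\sum_Q\chi_Q(H_Q-H_w)$ near $u$. By \eqref{whit}, $D^jh(u;\omega)=D^jH_w(u)$ for $j\le N$. This proves (iii).

\subsection{Proof of Theorem \ref{t2}}\label{t2sec}

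Statement (i) follows from Theorem \ref{t1}(iii) and the invariance of $E$, with $\eta=2^{-j}$ for its last assertion. The model \eqref{rom} is exact whenever $\Theta^mw\in\G$ for $0\le m\le M$, which gives (ii).

Absolute continuity of $\mu^\alpha$ was shown after Lemma \ref{win}. For the rest of (iii), draw $(\omega',x)$ from $\mu$. Obtain $\omega$ from $\omega'$ by resampling the noise at negative times independently. Then $(\omega,x)$ has the required law. Whenever $\Theta^m(\omega',x)\in\G$, we have $v(m)=h(u(m);\theta^m\omega')$. The forcings $\theta^m\omega$ and $\theta^m\omega'$ agree on $[-m,0]$, so Theorem \ref{t1}(ii) gives the estimate. Invariance and ergodicity of $\mu$ give the claims on probability and density.

\section{Proofs of Theorems \ref{t3} and \ref{t4}}

\subsection{Dimension and uniqueness}\label{dimsec}

\begin{lem}\label{two}
Let $\Sigma(s)>0$, let $\epsilon$ be small and let $K$ be large. Then for $l\ge K$ and $\delta>0$,
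\[
\int_{K\text{-good}}\mu_\omega\{y\in\T_l(w):|y-x|<\delta\}\,d\mu(w)\lesssim\delta^se^{-l(\Sigma(s)-C\epsilon)}.
\]
\end{lem}
\begin{proof}
Fix $M>l$. Given $\alpha$, draw $y_{-M}$ with the same conditional law as $x_{-M}$, independently of $x$ and of the noise. The conditional law of $y_0$ given $w$ is then the conditional law of $x$ given $\alpha$ and $(\xi_m)_{m\ge-M}$. By martingale convergence, it tends weakly to $\mu_\omega$ as $M\to\infty$. The set in the statement is open. By Fatou's lemma, it therefore suffices to bound the probability that $w$ is $K$-good and $y_0$ lies in this set, as $M\to\infty$.

The probability that $|z_{-M}|<\rho_M$ tends to zero, because $\mu^\alpha$ has no atoms. Outside this event, there is a least $j\in(l,M]$ with $|z_{-j}|\ge\rho_j$. At a window satisfying \eqref{pos}, we have $e^{-\Lambda\epsilon j}\rho_j\le|z_{-i}|\le\rho_*$. The noise in that window is independent of $\alpha$, $x_{-i}$, $y_{-i}$ and the remaining noise. By \eqref{use} and Lemma \ref{vol}(a), each pair $(i,j)$ contributes $\lesssim\delta^se^{-j(\Sigma(s)-C\epsilon)}$. Summing over $i<j$ and $j>l$ proves the lemma.
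\end{proof}

If $\Sigma(d)>0$, choose $s>d$ with $\Sigma(s)>0$. For small $\delta$, the whole ball $B(x,\delta)$ lies in $\T_{\lceil K\rceil}(w)$. Apply Lemma \ref{two}, Markov's inequality and the Borel--Cantelli lemma along $\delta=2^{-j}$. It follows that the lower local dimension of $\mu_\omega$ is at least $s$ almost everywhere. The mass distribution principle gives Theorem \ref{t3}(i).

For Theorem \ref{t3}(iii), restrict the function $v-h(u;\omega)$ to the given $C^j$ manifold. Consider a zero at which its $j$-jet does not vanish. There, some scalar derivative of order below $j$ vanishes and has nonzero gradient. All such points therefore lie in countably many $C^1$ manifolds of dimension $d-1$. These have measure zero by (i).

\subsection{Attraction rate}\label{ratesec}

We prove Theorem \ref{t3}(ii). Apply Lemma \ref{cov} with $\beta=|\lambda_{d+1}|$ and $\kappa=\Sigma(d)+d\beta+\epsilon$. Consider the following two conditions: $x_m\in Y_m(\theta^m\omega)$, and the segment $[0,m]$, shifted to end at zero, is $e^{\epsilon m}$-regular. Both hold for all large $m$, $\mu$-almost surely. They do not involve the past noise. Hence they also hold eventually for almost every $\omega$ and $\mu^\alpha$-almost every $x$.

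Fix $\omega$. Let $X_m$ be the set of $x\in\mathbb B$ that satisfy both conditions and $\dist(x_m,S_m)\le e^{-\gamma m}$. Divide $X_m$ according to the cells of Lemma \ref{cov}. Subdivide further into sets of initial diameter $e^{-C_1\epsilon m}$, where $C_1=11+11\Lambda/\beta$. For large $m$, the diameter of each piece at any time $i\in[0,m]$ is
\[
\lesssim\min\bigl(e^{\Lambda i-C_1\epsilon m},\,e^{-\beta i}\bigr)\le e^{-11\epsilon m}.
\]
The tube radii are at least $e^{-10\epsilon m}$, so each piece stays in the tube of any of its points.

At time $m$, a piece has diameter $\lesssim e^{-\beta m}$ and lies within $e^{-\gamma m}$ of $S_m$. It is thus covered by $\lesssim e^{d(\gamma-\beta)m}$ balls of radius $e^{-\gamma m}$. Lemma \ref{vol}(a) with $s=d+1$ gives
\[
\vol X_m\lesssim e^{C\epsilon m}e^{\kappa m}e^{d(\gamma-\beta)m}e^{-(d+1)\gamma m}e^{-m\Sigma(d+1)}\le e^{-(\gamma-\beta-C'\epsilon)m}.
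\]
This is summable for small $\epsilon$. Since $\mu^\alpha$ is absolutely continuous, the Borel--Cantelli lemma proves the claim.

\subsection{Simplicity of the Lyapunov spectrum}\label{simplesec}

We use the following theorem of Ledrappier \cite{L86}. Let $\Theta$ be an invertible, measure-preserving map of a Lebesgue probability space. Let $\mathcal B$ be a $\sigma$-algebra with $\Theta^{-1}\mathcal B\subset\mathcal B$, whose images under iteration generate all measurable sets. Consider a $\mathcal B$-measurable matrix cocycle that is bounded, has a bounded inverse, and has only one Lyapunov exponent. Then every equivariant family of probability measures on projective space is $\mathcal B$-measurable, modulo null sets.

Suppose that $a<b$ are consecutive gap indices with $b-a\ge2$. The flag $\mathcal E=(E_a,E_b)$ is determined by $x$ and the past maps. Put $X=(\alpha,x,\mathcal E)$, and let $\mathcal B$ be generated by $X$ and $(\xi_m)_{m\ge0}$. Choose orthonormal frames of $E_b/E_a$ as Borel functions of $\mathcal E$. The theorem then applies to the cocycle on $E_b/E_a$.

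Push a fixed measure on the projectivization of $E_b/E_a$ forward from the past, and take a weak limit of Ces\`aro averages. This gives an equivariant family $\nu$ that is a function of $(x,\alpha,(\xi_m)_{m<0})$. It is also $\mathcal B$-measurable. By independence of the future noise, it is a function of $X$ alone.

Controllability of degree one and the first paragraph of the proof of Lemma \ref{win} give an event of positive probability on which $(\phi^Tx,D\phi^T(x))$ has an absolutely continuous law, given $X$. Fix $X$, the point $\phi^Tx$ and the image flag. The matrices with this image flag form a coset of the stabilizer of $\mathcal E$. Equivariance of $\nu$ confines $D\phi^T(x)$ to one coset of the closed subgroup that also preserves $\nu(X)$. This subgroup has positive codimension, because $SL(b-a,\R)$ preserves no probability measure on projective space. By Fubini's theorem, $(\phi^Tx,D\phi^T(x))$ lies in a Lebesgue null set determined by $X$. This contradiction proves Theorem \ref{t4}(i).

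\subsection{Critical smoothness}\label{smoothsec}

In the setting of Theorem \ref{t4}(ii), put $\beta=|\lambda_k|$. Then
\begin{equation}\label{ids}
\Sigma(k-1)=(D-k+1)\beta>0,\qquad \Sigma(k)=(D-k)\beta<0,\qquad \Sigma(k+1)=(D-k-r^*)\beta .
\end{equation}
In view of Theorems \ref{t2}(i) and \ref{t3}(i), only the case $r>r^*$ remains. We may assume that $r$ is rational and not an integer. We will show that too few tuples of nearby states lie close to a common polynomial graph.

Fix $r'\in(r^*,r)$ and put $\varrho=e^{-r'\beta l}$. Let $\mathcal S_l$ consist of the graphs, over coordinate $k$-planes, of polynomials of degree at most $\lfloor r\rfloor$ that vanish at zero and have coefficients in $\varrho\mathbb Z\cap[-l,l]$. Then $\#\mathcal S_l\lesssim e^{J\beta l}$, where $J$ depends only on $n$ and $r$. Choose $p$ with
\[
p(r'-r^*)\ge J+4 .
\]
Then choose $\vartheta\gg\tau\gg\epsilon>0$ small, in this order. We use the notation $\delta_l$ and Lemma \ref{sep} with $d=k$. Put
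\[
l'=\lceil(1+\vartheta)l\rceil,\qquad \sigma=\rho_{l'}e^{-\Lambda(l'-(1-\epsilon)l)}\gtrsim e^{-C\vartheta l}.
\]

\emph{Upper bound.} For $K$-good $w$, put $y^0=x$. Let $I_l(w)$ be the $\mu_\omega^{\otimes p}$-measure of the tuples $(y^1,\dots,y^p)$ with these three properties:
\begin{itemize}
\item each $y^j$ lies in $\T_l(w)\cap B(x,\delta_l)$;
\item the orbits of $y^0,\dots,y^p$ are at mutual distance at least $\sigma$ at all times in $[-l,-(1-\epsilon)l]$;
\item all $y^j-x$ lie within $\varrho$ of a single member of $\mathcal S_l$.
\end{itemize}
Fix a member of $\mathcal S_l$ and a window of order $p$ satisfying \eqref{pos} with $j=l$. The allowed final positions of each $y^j$ are covered by $\lesssim l^k(e^{-\beta l}/\varrho)^k$ balls of radius $\varrho$. Apply Lemma \ref{vol}(a) with $s=k+1$, and use \eqref{ids}. At the end of the window, each $y^j$ is then confined to a set of volume
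\[
\lesssim e^{C\epsilon l}e^{-k\beta l}\varrho\,e^{-l\Sigma(k+1)}=e^{C\epsilon l}e^{-(D+r'-r^*)\beta l}.
\]
Given $\omega$, the $p+1$ points at time $-i$ are independent with law $\mu_{\theta^{-i}\omega}$. This law depends only on $\alpha$ and the earlier noise, so \eqref{use} applies. Summing over $\mathcal S_l$ and over the position of the window gives
\[
\int_{K\text{-good}}I_l\,d\mu\lesssim e^{[J\beta+C\vartheta-p\beta(D+r'-r^*)]l}\le e^{-(pD+3)\beta l}.
\]
Here $C$ depends on $p$ but not on $\vartheta$. Hence, for almost every $K$-good $w$,
\begin{equation}\label{up}
I_l(w)\le e^{-(pD+2)\beta l}\qquad\text{for all large }l .
\end{equation}

\emph{Lower bound.} We need two almost sure estimates. First, apply Lemma \ref{cov} with any $\kappa>D\beta$. Cover $Y_l(\omega)$ by $\lesssim e^{\kappa l}$ balls of radius $e^{-\beta l}$. For $\kappa'>\kappa$, the balls of $\mu_\omega$-measure below $e^{-\kappa'l}$ have summable total measure. Therefore
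\begin{equation}\label{mass}
\mu_\omega(B(x,\delta))\ge\delta^{D+\epsilon}\qquad\text{for all small }\delta .
\end{equation}
Second, apply Lemma \ref{two} with $s=k-1$ and length $l'$. By \eqref{ids} and the Borel--Cantelli lemma,
\begin{equation}\label{close}
\mu_\omega\bigl(\T_{l'}(w)\cap B(x,\delta_l)\bigr)\le e^{-D\beta l-\vartheta\Sigma(k-1)l/2}\qquad\text{for all large }l .
\end{equation}
The right-hand side is $o(\delta_l^{D+\epsilon})$ because $\tau,\epsilon\ll\vartheta$.

Let $\G'$ be the set of $K$-good points that, for all $l\ge l_0$, are $l$-thin and satisfy both Lemma \ref{sep} and \eqref{close}. The union of these sets over integer $K$ and $l_0$ has full measure. Fix a typical $\omega$, and suppose that a $k$-dimensional $C^r$ manifold $S$ has $\mu_\omega(S)>0$. Then $S'=\{x\in S:(\omega,x)\in\G'\}$ has positive measure for some $K$ and $l_0$.

By the Besicovitch density theorem, $S'$ has a $\mu_\omega$-density point $x\in S'$ at which \eqref{up} and \eqref{mass} hold. The set $B_l=S'\cap B(x,\delta_l/2)$ then has measure $\gtrsim\delta_l^{D+\epsilon}$. By Taylor's theorem and $r'<r$, the set $B_l-x$ lies within $\varrho$ of one member of $\mathcal S_l$ for large $l$.

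Choose $y^1,\dots,y^p\in B_l$ successively, each outside the tubes $\T_{l'}$ of $x$ and of the previously chosen points. By \eqref{close}, at least half of the measure of $B_l$ is available at each step. By Lemma \ref{sep}, each point lies in the tubes $\T_l$ of the earlier ones. Thus, for each pair, the first index $j$ with $|z_{-j}|\ge\rho_j$ lies in $(l,l']$. The Lipschitz bound then shows that the pair is at distance at least $\sigma$ throughout $[-l,-(1-\epsilon)l]$.

All these tuples are counted by $I_l$. Since $\tau$ and $\epsilon$ are small,
\[
I_l(\omega,x)\gtrsim\delta_l^{p(D+\epsilon)}\ge e^{-(pD+1)\beta l}.
\]
This contradicts \eqref{up} and completes the proof of Theorem \ref{t4}.

\end{document}
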